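\documentclass[11pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{\textbf{Which body escapes? Exact rates and sharp mass laws\\ for temporarily bound triples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations show that a temporarily bound triple usually loses its lightest member, and statistical theories explain this by assuming ergodicity. We prove quantitative forms of the rule from Newton's equations in three dimensions, with no such assumption. Let $m_1\ge m_2\ge m_3$, and count events by Liouville flux at a fixed negative energy. For all masses, we compute exactly the rate at which each body acquires positive energy, and show that it is strictly larger for a lighter body. We then treat the final escape of triples that have undergone a quasi-ejection, with no limit on their lifetime. Whenever $m_3/m_1$ is small enough, the intermediate body escapes with probability of exact order $(m_3/m_2)^{5/2}$, and the heaviest with probability of exact order $(m_3/m_2)^{5/2}(m_2/m_1)^{8/3}$. When one mass dominates, the odds in favour of the lightest body are asymptotically equal to $(m_2/m_3)^{5/2}$, however close the two small masses are.
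\end{abstract}

\section{Introduction}

An unstable triple often throws out one body, takes it back, and only later breaks into a binary and an escaper. Individual orbits are too sensitive to predict, so one asks how often each outcome occurs. \citet{HB} studied this numerically for equal masses. \citet{SV} simulated unequal masses and reported that the lightest body escapes in most cases and the heaviest very rarely. That study suggested a Hill sphere mechanism for the second observation, but gave neither a proof nor a law in the masses.

The known laws rest on hypotheses about the motion. \citet{Mon}, \citet{SL} and \citet{GP} assume that it fills a chosen interaction region uniformly. \citet{Kol} factors the chaotic decay rate into a known phase space flux and an unknown emissivity. The emissivity is either measured numerically \citep{MTK} or taken to be constant. The latter approximation agrees very well with spatial simulations for comparable masses \citep{MKTL}, although the corresponding planar prediction does not agree with simulations \citep{Dan}. The closest work to ours is that of \citet{HHM}, who estimated exchange cross sections at extreme mass ratios by order-of-magnitude arguments and detailed balance. The powers $5/2$ and $1/6$ found below already occur in their estimates, and the form of Theorem~\ref{t2} could be guessed from them. We know of no earlier proof of a mass law for the escaper.

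We prove an exact rate formula for all masses (Theorem~\ref{t1}), matching upper and lower bounds on the three final escape probabilities (Theorem~\ref{t2}), and an exact limit law (Theorem~\ref{t3}). We count decays by flux, as Kol does, but sum over the angular momentum. The idea of bounding a reaction rate by the flux through a surface of constant pair energy comes from chemical kinetics \citep{Wig,Keck,MK}. Most of the work lies in the lower bounds, where we must show that a fixed share of a suitable flux is carried by orbits that make a long excursion and then really escape.

\section{Methods}

\paragraph{The sample.}
Take $G=1$, masses $m_1\ge m_2\ge m_3>0$ with sum $M$, and positions $q_i\in\mathbb R^3$ in the centre of mass frame. Given a body $s$, call the others $a,b$, with $m_a\ge m_b$, and put $m_{ab}=m_a+m_b$. Let $X=q_b-q_a$, and let $Y$ be the position of $s$ relative to the centre of mass of $a,b$. With $\mu=m_am_b/m_{ab}$ and $\mu'=m_sm_{ab}/M$, the total energy is $H=E_{ab}+h_s$, where
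\[
E_{ab}=\frac\mu2|\dot X|^2-\frac{m_am_b}{|X|},\qquad
h_s=\frac{\mu'}2|\dot Y|^2-\frac{m_sm_a}{r_{sa}}-\frac{m_sm_b}{r_{sb}}.
\]
Fix $H=E<0$ and a number $D\ge4$, and put $\ell=m_1m_2/|E|$. We use the following precise versions of the notions in \citet{SV}.
\begin{itemize}
\item A \textit{release} of $s$ is a passage of $h_s$ from negative to positive values.
\item A \textit{quasi-ejection} of $s$ is a local maximum of $|Y|$ at which $h_s<0$ and $r_{sa},r_{sb}>D\ell$.
\item An orbit \textit{decays with escaper} $s$ if, as $t\to+\infty$, $X$ is bounded, $|Y|\to\infty$ and $\liminf h_s>0$.
\end{itemize}
At a quasi-ejection of $s$ we have $h_s>-2|E|/D$ and $E_{sa},E_{sb}>-|E|/D$. Hence at that instant
\begin{equation}\label{qe}
E_{ab}<E/2\qquad\text{and}\qquad h_1,h_2,h_3<0.
\end{equation}
Among the orbits that decay with escaper $s$, let $\mathcal Q_s$ consist of those with a quasi-ejection of some body, and $\mathcal W_s$ of those on which $h_s$ is negative at some time. By \eqref{qe}, $\mathcal Q_s\subset\mathcal W_s$. A \textit{sample} is any choice of measurable families of orbits
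\[
\mathcal Q_s\subset\mathcal A_s\subset\mathcal W_s,\qquad s=1,2,3.
\]
This allows for different conventions about which triples are called temporarily bound.

Let $d\Gamma$ be Liouville measure. Collision orbits form a null set \citep{Saari}, and by scaling they do so on each negative energy level. We discard them. On the decaying orbits choose a measurable origin of time, for example the last time at which the moment of inertia equals the least integer above its infimum. The invariant measure then factors as $\delta(H-E)\,d\Gamma=dF\,dt$. The measure $F$ on orbits is the number of decays per unit time in a steady population of unit density. We define
\[
P_s=\frac{F(\mathcal A_s)}{F(\mathcal A_1)+F(\mathcal A_2)+F(\mathcal A_3)}.
\]
The one-way flux through a hypersurface $\psi=0$ is $\delta(\psi)(\dot\psi)_+\delta(H-E)\,d\Gamma$. Orbits tangent to the hypersurface are null by Sard's theorem. If we mark one crossing on each orbit of a family, then $F$ of the family equals the flux of the marked points. In particular it is at most the whole one-way flux.

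\paragraph{Scaled equations.}
Fix $s$ and set
\[
x=\frac{m_b}{m_{ab}},\quad \eta=\Big(\frac{m_{ab}}M\Big)^{1/3},\quad
\nu=\frac{m_s}{M}=1-\eta^3,\quad \beta=x(1-x)\eta^2,\quad a_0=\frac{m_am_b}{2|E|}.
\]
Write $X=a_0r$, $Y=a_0\rho/\eta$ and $h_s=2|E|\nu w$, and use $t_*=(a_0^3/m_{ab})^{1/2}$ as the unit of time. Put $f(y)=y/|y|^3$ and
\[
\rho_a=\rho+x\eta r,\quad \rho_b=\rho-(1-x)\eta r,\quad
g=\frac{f(\rho_b)-f(\rho_a)}\eta,\quad U=\frac{1-x}{|\rho_a|}+\frac x{|\rho_b|}.
\]
With $v=\dot r$ and $V=\dot\rho$, Newton's equations and the energy relations become
\begin{gather}
\dot v=-f(r)+\nu g,\qquad \dot V=-(1-x)f(\rho_a)-xf(\rho_b),\qquad \dot w=-v\cdot g,\label{eq}\\
e:=\tfrac12|v|^2-\frac1{|r|}=-\tfrac12-\nu w,\qquad k:=\tfrac12|V|^2-U=\beta w.\label{con}
\end{gather}
Away from collisions this system extends smoothly to all parameters $\alpha=(x,\eta)$ in the compact rectangle $\Pi=[0,\frac12]\times[0,1]$. At $\eta=0$ we have $g=-Df(\rho)r$, and the system does not depend on $x$. We call $\alpha$ \textit{physical} if $x\eta\nu>0$.

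The vector field is divergence free and preserves \eqref{con}. It therefore preserves the measure
\begin{equation}\label{meas}
\delta(e+\tfrac12+\nu w)\,\delta(k-\beta w)\,dr\,dv\,d\rho\,dV\,dw
=|v||V|\,dr\,d\hat v\,d\rho\,d\hat V\,dw,
\end{equation}
where hats denote directions. Let $F^*$ be the flux computed from \eqref{meas} in scaled time. For physical $\alpha$, the product of the delta functions, integrated over $w$, equals $(2|E|/\beta)\,\delta(H-E)$. Also $d\Gamma=(\mu\mu')^3a_0^{12}\eta^{-6}t_*^{-6}\,dr\,dv\,d\rho\,dV$. Thus $F=N_sF^*$, where
\begin{equation}\label{N}
N_s=\frac{(\mu\mu')^3a_0^{12}\beta}{2|E|\eta^6t_*^7}
=\frac{(m_1m_2m_3)^{11/2}}{M^{3/2}(2|E|)^{5/2}}\;\frac{\eta^{1/2}}{m_s^{5/2}}.
\end{equation}

\paragraph{A distant third body.}
Put $R=|\rho|$ and $J=\rho\times V$. The first lemma decides the fate of a distant body from its present state, uniformly in the masses.

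\begin{lemma}\label{far}
There are absolute constants $R_0,C_0$ with the following property. Let $\alpha$ be physical, and let a collision-free solution satisfy, at time $t_0$,
\begin{equation}\label{out}
R>R_0,\quad \dot R>0,\quad |J|^2<R/8,\quad e<-3/8,\quad \theta:=C_0\dot R/R<1/8.
\end{equation}
\begin{itemize}
\item[(i)] If $w(t_0)>\theta$, then $w>0$ and $\dot R>0$ for all $t\ge t_0$, and the orbit decays with escaper $s$.
\item[(ii)] If $w(t_0)<-\theta$ and $16D|w(t_0)|<Mm_{ab}/(m_1m_2)$, then $s$ has a quasi-ejection after $t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an interval starting at $t_0$ on which $\dot R\ge0$, $e\le-1/4$ and $|J|^2\le R(t_0)/4$. There $|r|\le4$ and $|r||v|\le\sqrt8$. For $R\ge8$, Taylor expansion gives
\[
g=O(|r|R^{-3}),\qquad \dot V=-f(\rho)+O(R^{-4}),\qquad U=R^{-1}+O(R^{-3}),
\]
uniformly in $\alpha$. Hence $|\dot w|,|\dot J|\le C_1R^{-3}$ for an absolute constant $C_1$. If $R_0$ is large, then also
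\begin{equation}\label{rad}
\ddot R\le-\frac1{2R^2},\qquad \dot R^2=2\beta w+2U-\frac{|J|^2}{R^2}\ge2\beta w+\frac1R.
\end{equation}
The first inequality gives $\int R^{-3}dt\le2\dot R(t_0)/R(t_0)$. With $C_0=2C_1$, each of $w,e,J$ therefore changes by at most $\theta$. The assumed bounds on $e$ and $J$ remain strict, so these estimates hold until $\dot R$ first vanishes.

In case (i), $w\ge w(t_0)-\theta>0$ and $\dot R^2\ge1/R$, which proves the claim. In case (ii), $w$ stays below a negative constant, so $U\ge\beta|w|$ bounds $R$. By \eqref{rad}, $R$ reaches a strict local maximum in finite time. At that maximum $R\ge1/(2\beta|w|)\ge1/(4\beta|w(t_0)|)$, and so
\[
r_{sa},r_{sb}\ge\frac{a_0R}{2\eta}\ge\frac{Mm_{ab}}{16|E||w(t_0)|}>D\ell.\qedhere
\]
\end{proof}

For any $\alpha\in\Pi$, call a state satisfying \eqref{out} an \textit{exit state} if $w>\theta$, and a \textit{return state} if $w<-\theta$. These are open conditions. Since $Mm_{ab}\ge m_1m_2$, the last hypothesis of (ii) always holds when $|w(t_0)|<1/(16D)$.

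\paragraph{Passages that transfer energy.}
The lower bounds require orbits joining the two kinds of state at every extreme of the masses. When $s$ is heavy, its effect on the pair is not a small perturbation. We then find such orbits near Euler's collinear parabolic solution. The following linear lemma is proved by a monodromy argument in the spirit of \citet{Zig}.

\begin{lemma}\label{lin}
Let $B>1$ and $\Delta=(1+u^2)/2$, and let a prime denote $\Delta\,d/du$. Consider, for real $u$,
\begin{equation}\label{var}
\xi_1''-2\xi_2'=(1+2B)\Delta\xi_1,\qquad \xi_2''+2\xi_1'=(1-B)\Delta\xi_2.
\end{equation}
Let $T_\pm$ be the space of solutions with $(\xi,\xi'/u)\to0$ as $u\to\pm\infty$. Then $T_+$ and $T_-$ are distinct hyperplanes in the four-dimensional solution space.
\end{lemma}

\begin{proof}
In the variables $(\xi,\xi'/u)$, the point $u=\infty$ is a regular singularity. The powers of $u$ that occur there are the roots of
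\begin{equation}\label{roots}
\lambda(\lambda+1)=2+4B\qquad\text{and}\qquad\lambda(\lambda+1)=2-2B.
\end{equation}
The first equation has roots $\lambda_0>2$ and $-1-\lambda_0$. The roots of the second have real parts in $(-1,0)$. Thus $T_\pm$ are hyperplanes. The fastest decaying power gives Frobenius solutions
\[
\xi^\pm=(\pm u)^{-1-\lambda_0}S(1/u)\qquad\text{for large }\pm u,
\]
with one and the same convergent series $S$, normalized by $S(0)=(1,0)$. The nondegenerate form
\[
\omega(\xi,\tilde\xi)=\xi\cdot\tilde\xi'-\xi'\cdot\tilde\xi-2(\xi_1\tilde\xi_2-\xi_2\tilde\xi_1)
\]
is constant on pairs of solutions. Letting $u\to\pm\infty$ shows that $T_\pm$ is the $\omega$-orthogonal complement of $\xi^\pm$.

Suppose that $T_+=T_-$. Then $\xi^+$ and $\xi^-$ are proportional along the real axis. Continue $\xi^+$ along that axis to large negative $u$, and then back along a large upper semicircle. It returns to a multiple of itself, so it is an eigenvector of the monodromy about $i$. Using the lower semicircle gives the same conclusion about $-i$.

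The first order system for $(\xi,\xi')$ has simple poles at $\pm i$ and no other finite singularities. Both residue matrices have eigenvalues $0,0,2,-2$. All the monodromy eigenvalues therefore equal $1$. It follows that $\xi^+$ is single valued, with poles of order at most two at $\pm i$. Hence $(1+u^2)^2\xi^+$ is entire and is $O(|u|^{3-\lambda_0})$. Since $3-\lambda_0<1$, it is constant, and it must equal $(1,0)$. But $\xi=((1+u^2)^{-2},0)$ violates the second equation in \eqref{var}.
\end{proof}

\begin{lemma}\label{par}
Let $x=0$ and $0\le\eta<1$. There is a collision-free solution $(r,\rho)$ of \eqref{eq}, with $\rho$ a Kepler parabola, for which $e$ has limits $e_\pm$ as $t\to\pm\infty$ satisfying $e_+<e_-<0$.
\end{lemma}

\begin{proof}
Work in the complex plane. Take the parabola $R=\Delta=(1+u^2)/2$, where $u$ is the tangent of half the true anomaly, and put $r=\rho z$. The first equation of \eqref{eq} becomes
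\[
z''+2iz'=\Delta\nabla\Omega,\qquad
\Omega=\frac{|z|^2}2+\frac1{|z|}+\frac\nu{\eta^2}\Big(\frac1{|1-\eta z|}-1-\eta\operatorname{Re}z\Big).
\]
This $\Omega$ is the rescaled Roche potential, and at $\eta=0$ it is Hill's potential. We use its classical geometry \citep{Sze}. There is a saddle $z_0\in(0,1/\eta)$ with Hessian $\operatorname{diag}(1+2B,1-B)$, where $B>1$. The component $\mathcal L$ of $\{\Omega>\Omega(z_0)\}$ around the origin is the Roche lobe. It is bounded, stays away from $1/\eta$, contains no critical point, and touches $z_0$ from the left. For now we continue collisions at $z=0$ by Levi-Civita regularization, under which $r(t)$ and $e(t)$ depend continuously on the initial state.

For $u>0$ put $\tau=\log u$, $\zeta=z'/u$ and $\chi=1/u$. Then
\[
\frac{dz}{d\tau}=\frac{2\zeta}{1+\chi^2},\qquad
\frac{d\zeta}{d\tau}=\nabla\Omega-\zeta-\frac{4i\chi\zeta}{1+\chi^2},\qquad
\frac{d\chi}{d\tau}=-\chi.
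\]
The parabolic restricted problem is known to be gradient-like \citep[see][]{BCO}. In the present variables,
\[
\Psi=\Omega-\frac{|z'|^2}{2\Delta}\qquad\text{satisfies}\qquad
\frac{d\Psi}{d\tau}=\frac{2|\zeta|^2}{(1+\chi^2)^2}.
\]
The equilibrium $(z_0,0,0)$ has eigenvalues $-1$ and the roots of \eqref{roots}. It is hyperbolic, with a single unstable direction along the real axis. Its stable manifold contains the solution $z\equiv z_0$. Among the initial states $(z,z')$ at $u=0$, it therefore determines a smooth local hypersurface $S_+$ through $o=(z_0,0)$, with tangent space $T_+$.

On the left branch of the unstable manifold we have $z\in\mathcal L$ and $\Psi>\Omega(z_0)$. Orbits starting close to $o$ on the corresponding side of $S_+$ leave the equilibrium along this branch, and so acquire both properties. They then remain in $\mathcal L$, because $\Omega\ge\Psi$. Let $O_+$ be a small closed half-neighbourhood of $o$ on that side.

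On every orbit from $O_+\setminus S_+$ we have $\Psi\to\infty$. Otherwise $\int^\infty|\zeta|^2d\tau<\infty$, and the orbit has a limit point $(z_*,0,0)$ with $z_*\in\mathcal L$ and $\Omega(z_*)=\lim\Psi<\infty$. The function $\Psi$ is constant on the orbit of this limit point. This forces $\nabla\Omega(z_*)=0$, which is impossible.

For all orbits from $O_+$ and all $u\ge0$, the point $z$ stays in a fixed compact set avoiding $1/\eta$, and $\Psi$ is bounded below. Hence $|g|\le C|r|R^{-3}$ and $|z'|^2/\Delta\le C/|z|$. Using $v=\rho\dot z+\dot\rho z$, $R|\rho\dot z|^2=|z'|^2/\Delta$ and $R|\dot\rho|^2=2$, we obtain
\begin{equation}\label{ePsi}
R\,e=-\Psi+O(1).
\end{equation}
Put $\Lambda=\max(-e,0)^{3/2}$. When $e<0$ we have $|r||v|\le(2/|e|)^{1/2}$. Since $\dot e=\nu v\cdot g$, it follows that $|\dot\Lambda|\le CR^{-3}$. So $\Lambda$ has a limit $\Lambda_+$, and
\[
|\Lambda_+-\Lambda(t)|\le CR(t)^{-3/2}\qquad\text{uniformly on }O_+.
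\]
In particular $\Lambda_+$ is continuous on $O_+$. By \eqref{ePsi} it vanishes on $S_+$. It is positive off $S_+$, because there $R^{3/2}\Lambda\to\infty$.

The symmetry $(u,z)\mapsto(-u,\bar z)$ gives $S_-$, $O_-$ and $\Lambda_-$ for the past. The linearization along $z\equiv z_0$ is \eqref{var}, so $S_+$ and $S_-$ are transversal at $o$ by Lemma~\ref{lin}. Choose a point of $S_-$ near $o$ in the interior of $O_+$, and move it slightly into the interior of $O_-$. This gives an open set on which $0<\Lambda_-<\Lambda_+$. In Levi-Civita variables the collision states have codimension two, so the orbits meeting them are null. Any other orbit in the open set has the required properties.
\end{proof}

\begin{lemma}\label{arc}
For every $\alpha\in\Pi$ with $x\eta\nu=0$, the system \eqref{eq}--\eqref{con} has a finite collision-free arc that ends at an exit state, and whose initial state, with velocities reversed, is a return state with $|w|<1/(16D)$.
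\end{lemma}

\begin{proof}
When $\beta=0$, it suffices to find a collision-free solution with $\rho$ a parabola and with limits $w_\pm$ satisfying $-1/(16D)<w_-<0<w_+$. Indeed $J$ is then constant and $\dot R/R\to0$, so every long enough arc will do.

\textit{Case 1: $x=0$ and $\eta<1$, or $\eta=0$.} Take the solution of Lemma~\ref{par}, recalling that $x$ plays no role when $\eta=0$. Kepler scaling multiplies $e_+$ and $e_-$ by any common positive factor. Choose it so that $e_-$ is slightly above $-1/2$ and $e_+<-1/2$, and define $w$ by \eqref{con}.

\textit{Case 2: $\alpha=(0,1)$.} Both motions are Keplerian, and any constant may be added to $w$. It is therefore enough to arrange $w_+>w_-$. Let $r=(\cos t,\sin t,0)$, and let $\rho$ pass through its pericentre $(1,0,0)$ at time $\varepsilon>0$ with velocity $(0,0,\sqrt2)$. Near $t=0$,
\[
\rho-r=(0,-t,\sqrt2(t-\varepsilon))+O(t^2+\varepsilon^2).
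\]
Times away from $0$ contribute $O(1)$ to $w_+-w_-=-\int v\cdot g\,dt$. Substituting $t=\varepsilon y$ and using dominated convergence gives
\[
\lim_{\varepsilon\downarrow0}\varepsilon(w_+-w_-)=\int_{-\infty}^\infty\frac{y\,dy}{(y^2+2(y-1)^2)^{3/2}}=\frac2{\sqrt3}>0.
\]

\textit{Case 3: $\eta=1$ and $x>0$.} Take $r$ circular and $\rho$ in its plane. This is the planar circular restricted problem with mass ratio $x$. \citet[Section 2]{GMS} prove that, for every $x\in(0,\frac12]$ and on all Jacobi levels corresponding to sufficiently large angular momentum, the manifolds of orbits parabolic in the past and in the future intersect transversally, far from the primaries. Each manifold locally separates hyperbolic orbits from orbits that turn back \citep{McG,LS}. Near an intersection there are thus orbits that are hyperbolic in the future and have an arbitrarily distant turning point in the past. By the Jacobi integral, $J$ is uniformly bounded at these turning points and on the outgoing legs. At the turning point, $\beta w=|J|^2/(2R^2)-U$ is negative and arbitrarily small. Start the arc just after that point, where $|\dot R|$ is as small as we wish, and end it far along the outgoing leg.
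\end{proof}

\section{Observations and discussion}

We begin with releases, which can be counted exactly. Let $\Phi_s(E)$ be the one-way flux through $h_s=0$. For a unit vector $n$ define
\[
K(x)=\int_{\mathbb R^3}\Big(\frac{1-x}{|y|}+\frac x{|y-n|}\Big)^{1/2}|f(y)-f(y-n)|\,dy.
\]
The integrand has singularities of order at most $5/2$ and decays like $|y|^{-7/2}$. So $K$ is finite and continuous on $[0,1]$.

\begin{theorem}\label{t1}
For all positive masses and all $E<0$,
\begin{equation}\label{Phi}
\Phi_s(E)=\frac{128\sqrt2\,\pi^3}{35}\,\frac{(m_1m_2m_3)^{11/2}}{M^{3/2}|E|^{5/2}}\;\frac{K(m_b/m_{ab})}{m_s^{5/2}},
\end{equation}
where $K(0)\le K(x)\le\sqrt2K(0)$. Moreover $F(\mathcal W_s)\le\Phi_s$, and
\[
\Big(\frac{m_j}{m_i}\Big)^2\le\frac{\Phi_i}{\Phi_j}\le\Big(\frac{m_j}{m_i}\Big)^3\qquad\text{whenever }m_i\le m_j.
\]
\end{theorem}

\begin{proof}
On $w=0$ we have $|v|^2=2/|r|-1$ and $|V|^2=2U$. By \eqref{meas}, the scaled flux through this surface is
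\begin{equation}\label{sigma}
d\sigma_\alpha=|v||V|(-v\cdot g)_+\,dr\,d\hat v\,d\rho\,d\hat V
\quad\text{on}\quad Z=\{|r|<2\}\times S^2\times\mathbb R^3\times S^2.
\end{equation}
Integration over the two directions leaves $4\pi^2|v|^2\sqrt{2U}\,|g|$. The substitution $\rho_a=\eta|r|y$ gives $\int\sqrt U|g|\,d\rho=\eta^{-1/2}|r|^{1/2}K(x)$. Therefore, for $\eta>0$,
\begin{equation}\label{total}
\sigma_\alpha(Z)=\frac{16\sqrt2\,\pi^3K(x)}{\eta^{1/2}}\int_0^2\Big(\frac2y-1\Big)y^{5/2}dy
=\frac{1024\pi^3}{35}\,\frac{K(x)}{\eta^{1/2}}.
\end{equation}
Multiplying by \eqref{N} gives \eqref{Phi}. Every orbit in $\mathcal W_s$ crosses this surface, so $F(\mathcal W_s)\le\Phi_s$.

The function $K$ is concave and symmetric about $1/2$. Hence
\[
K(0)\le K(x)\le K(\tfrac12)\le\frac{K(0)+K(1)}{\sqrt2}=\sqrt2K(0).
\]
Finally, both $m_{ab}^{1/2}K(m_b/m_{ab})$ and $m_{ab}^{1/2}$ are symmetric in $(m_a,m_b)$, increasing in each mass, and homogeneous of degree $1/2$. Multiplying one mass by $\gamma\ge1$ multiplies each of them by a factor in $[1,\gamma^{1/2}]$. It therefore changes $K$ by a factor in $[\gamma^{-1/2},\gamma^{1/2}]$. Taking $\gamma=m_j/m_i$ in \eqref{Phi} gives the last assertion.
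\end{proof}

The formula also applies to experiments that start from random bound states and run for a finite time.

\begin{corollary}
Suppose that $(q_2-q_1,\,q_3-q_1,\,\dot q_2-\dot q_1,\,\dot q_3-\dot q_1)$ initially has a probability density bounded by $A$, and let $E_0>0$. The probability that $H\le-E_0$, that $h_s<0$ initially, and that $h_s>0$ at some time in $[0,T]$ is at most
\[
\frac{512\pi^3}{105}K(0)\,AT\,\frac{M^{3/2}(m_am_b)^{5/2}}{E_0^{3/2}}.
\]
\end{corollary}

\begin{proof}
On each energy level these states have measure at most $T\Phi_s(E)$. The density with respect to $d\Gamma$ is at most $A(M/m_1m_2m_3)^3$. Integrate \eqref{Phi} over $E\le-E_0$, using $K\le\sqrt2K(0)$.
\end{proof}

Independent draws from a Plummer model have a bounded density. With the other data fixed, the bound for either heavier body is $O(Tm_3^{5/2})$.

A released body may become bound again, so releases alone do not determine the escaper. The remaining results concern the final outcome. Following \citet{SV}, call a decay an \textit{exchange} if its final binary differs from the binary of its first quasi-ejection, and a \textit{flyby} if they agree. Below, $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $D$.

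\begin{theorem}\label{t2}
There is $\delta>0$, depending only on $D$, such that for all masses with $m_3\le\delta M$, all $E<0$ and every sample,
\[
P_s\asymp\frac{m_s^{-5/2}(M-m_s)^{1/6}}{\sum_jm_j^{-5/2}(M-m_j)^{1/6}}\qquad(s=1,2,3).
\]
In particular,
\[
1-P_3\asymp P_2\asymp\Big(\frac{m_3}{m_2}\Big)^{5/2},\qquad
P_1\asymp\Big(\frac{m_3}{m_2}\Big)^{5/2}\Big(\frac{m_2}{m_1}\Big)^{8/3}.
\]
The probability of an exchange is at most $C(m_3/m_2)^{5/2}$, with $C$ depending only on $D$.
\end{theorem}

\begin{proof}
Since $\eta^{1/2}=(1-m_s/M)^{1/6}$, the estimates for $P_s$ follow from \eqref{N} once we prove
\begin{equation}\label{goal}
c\le F^*(\mathcal Q_s)\le F^*(\mathcal W_s)\le C.
\end{equation}

\textit{Upper bound.} If $\nu\le1/2$, use \eqref{total}. Suppose that $\nu>1/2$. An orbit in $\mathcal W_s$ eventually lies in $\{w>0,\ R>4\}$, and it must enter this region through one of its two faces. On both faces $|r|\le2$ and $|\rho_a|,|\rho_b|\ge R/2$. By \eqref{sigma}, the flux through $\{w=0,\ R\ge4\}$ is at most
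\[
C\int_{|r|<2}\frac{dr}{|r|}\int_{R\ge4}R^{-7/2}\,d\rho<\infty.
\]
On $\{w\ge0,\ R=4\}$ we have $|V|\,|\dot R|\le|V|^2\le1+w$ and $|e|\ge(1+w)/2$. At fixed $e$, the integral $\int|v|\,dr$ is a constant times $|e|^{-5/2}$. By \eqref{meas}, the flux through this face is at most $C\int_0^\infty(1+w)^{-3/2}dw$. Both bounds are independent of the masses.

\textit{Lower bound.} Fix $\alpha_0\in\Pi$ with $x\eta\nu=0$, and take the arc of Lemma~\ref{arc}. We may assume that $v\ne0$ at its final point. Use $(r,\hat v,\hat\rho,\hat V,w)$ as coordinates on the surface $R=\text{const}$ through that point. By continuous dependence, there are a fixed coordinate patch and a neighbourhood of $\alpha_0$ for which all the arcs ending in the patch retain the properties in Lemma~\ref{arc}. The flux density $R^2|v||V|\dot R$ is bounded below on a small enough patch.

For physical $\alpha$ in this neighbourhood, Lemma~\ref{far} shows that almost every orbit through the patch has a quasi-ejection in its past and decays with escaper $s$. No such orbit meets the patch twice, because $R$ increases forever after an exit state. Hence $F^*(\mathcal Q_s)\ge c(\alpha_0)>0$.

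Finitely many of these neighbourhoods cover the compact set $\{x\eta\nu=0\}$. They therefore cover $\{x\eta^3\nu\le\delta\}$ for some $\delta>0$. For each $s$, one of $m_b,m_s$ equals $m_3$, so $x\eta^3\nu=m_bm_s/M^2\le m_3/M$. This proves \eqref{goal}.

\textit{Exchanges.} In an exchange with escaper $3$, some body $j\in\{1,2\}$ has a quasi-ejection. The complementary pair contains body $3$. By \eqref{qe} its energy is then below $E/2$. As $t\to\infty$ its members separate, so its energy has nonnegative lower limit. The orbit thus crosses the surface $e=-1/4$, in the variables belonging to $j$. On that surface $w$ is constant, $|v|^2=2/|r|-1/2$ and $|V|^2\le2U$. The calculation \eqref{total} bounds the one-way flux by $2^{5/2}\Phi_j$.

Exchanges with escaper $1$ or $2$ carry flux at most $\Phi_1+\Phi_2$. By Theorem~\ref{t1}, the total exchange flux is therefore at most
\[
(1+2^{5/2})(\Phi_1+\Phi_2)\le C(m_3/m_2)^{5/2}\Phi_3.
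\]
For $s=3$ we have $\eta^3\ge2/3$, so \eqref{total} and \eqref{goal} give $F(\mathcal A_3)\ge c\,\Phi_3$. The claim follows.
\end{proof}

When one body dominates, the unknown constants for the two light bodies have the same limit and cancel.

\begin{theorem}\label{t3}
Take $\mathcal A_s=\mathcal Q_s$. As $m_2/m_1\to0$, uniformly in $0<m_3\le m_2$ and $E<0$,
\[
P_3=(1+o(1))\frac{m_2^{5/2}}{m_2^{5/2}+m_3^{5/2}},\qquad
P_2=(1+o(1))\frac{m_3^{5/2}}{m_2^{5/2}+m_3^{5/2}}.
\]
\end{theorem}

\begin{proof}
For both $s=2$ and $s=3$, the parameter $\alpha$ tends to $\alpha_0=(0,1)$. We show that $F^*(\mathcal Q_s)$ has the same limit $\kappa$ along every such sequence $\alpha_n\to\alpha_0$. By \eqref{goal}, $\kappa>0$. The theorem then follows from \eqref{N} and from $P_1=o(P_2)$, which is part of Theorem~\ref{t2}.

Mark the last release of $s$ on each orbit of $\mathcal Q_s$, and let $Z_n\subset Z$ be the set of marked points. Then $F^*(\mathcal Q_s)=\sigma_{\alpha_n}(Z_n)$. The densities \eqref{sigma} converge almost everywhere, and their integrals \eqref{total} converge. By Scheff\'e's lemma, $\sigma_{\alpha_n}\to\sigma_{\alpha_0}$ in total variation. It remains to find the limit of the indicator of $Z_n$.

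At $\alpha_0$, the motion consists of a Kepler ellipse and a Kepler parabola. Almost every such motion is collision-free, and $w$ has finite limits $w_\pm$ along it. Any constant can be added to $w$. By Sard's theorem, for almost every constant all the zeros of $w$ are simple and $w_\pm\ne0$. The exceptional states form an invariant null set for \eqref{meas}, and so carry no flux. We discard them, together with the null set of points of $Z$ whose orbits collide for some $\alpha_n$.

Take a remaining point of $Z$, with $w(0)=0$ and $\dot w(0)>0$ at $\alpha_0$. If $w$ has a zero at a positive time, that zero persists, and the point is outside $Z_n$ for large $n$. Otherwise $w_+>0$, and the state at a large time $T$ is an exit state. For large $n$, the perturbed orbit then has $w>0$ for all $t>0$ and decays with escaper $s$, by Lemma~\ref{far}(i). There are two possibilities for its past.
\begin{itemize}
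\item If $w_-<0$, the reversed state at time $-T$ is a return state for large $T$. Since $Mm_{ab}/(m_1m_2)\ge m_1/m_2\to\infty$, Lemma~\ref{far}(ii) gives a quasi-ejection. The point lies in $Z_n$ for large $n$.
\item If $w_->0$, that reversed state is an exit state, so $R$ is strictly monotone on each side of $[-T,T]$. On the parabola $d^2(R^2)/dt^2=2/R>0$, and this positivity persists on $[-T,T]$. Thus $s$ has no quasi-ejection. Neither do $a$ and $b$, because $e\le-1/4$ throughout and hence $r_{ab}\le4a_0\le2\ell$. The point lies outside $Z_n$ for large $n$.
\end{itemize}
The indicators therefore converge $\sigma_{\alpha_0}$-almost everywhere, and
\[
\kappa=\sigma_{\alpha_0}\{w_-<0,\ \ w(t)>0\text{ for all }t>0\}.
\]
This number depends neither on $s$ nor on the sequence.
\end{proof}

In these samples the lightest body is the escaper with probability tending to one as $m_3/m_2\to0$, whatever the value of $m_1$, and the exponent $5/2$ cannot be improved. If $m_1$ is large enough, any fixed ratio $m_2/m_3>1$ already makes the lightest body the most likely escaper. The Hill sphere suggestion of \citet{SV} also takes a precise form. The length $a_0/\eta$ is the distance at which the pair fills its Hill sphere, up to a constant, and it supplies the term $1/6$ in $8/3=5/2+1/6$. The near equality of flybys and exchanges reported in that study does not extend to our samples at disproportionate masses, where the fraction of exchanges tends to zero.

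The results have definite limits. Theorems~\ref{t2} and \ref{t3} concern the steady population summed over angular momentum, and it includes triples that make only one excursion. They do not give the outcome at a fixed angular momentum or after a long-lifetime cut, so they neither confirm nor refute the formulas tested under those conditions. For prescribed initial distributions we have only the finite-time bound of the Corollary. The constants in Theorem~\ref{t2} come from compactness and are not explicit. For three comparable masses we have ordered the release rates, but the ordering of the final escape probabilities remains open.

\begin{thebibliography}{99}\small
\bibitem[Barrab\'es et al.(2015)]{BCO} Barrab\'es E., Cors J. M., Oll\'e M., 2015, Commun. Nonlinear Sci. Numer. Simul., 29, 400
\bibitem[Dandekar et al.(2026)]{Dan} Dandekar Y., Springer E., Zard S., Trani A. A., Kol B., Birnholtz O., 2026, arXiv:2608.30414
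\bibitem[Ginat \& Perets(2021)]{GP} Ginat Y. B., Perets H. B., 2021, Phys. Rev. X, 11, 031020
\bibitem[Guardia et al.(2016)]{GMS} Guardia M., Mart\'in P., Seara T. M., 2016, Invent. Math., 203, 417
\bibitem[Heggie et al.(1996)]{HHM} Heggie D. C., Hut P., McMillan S. L. W., 1996, Astrophys. J., 467, 359
\bibitem[Hut \& Bahcall(1983)]{HB} Hut P., Bahcall J. N., 1983, Astrophys. J., 268, 319
\bibitem[Keck(1960)]{Keck} Keck J. C., 1960, J. Chem. Phys., 32, 1035
\bibitem[Kol(2021)]{Kol} Kol B., 2021, Celest. Mech. Dyn. Astron., 133, 17
\bibitem[Llibre \& Sim\'o(1980)]{LS} Llibre J., Sim\'o C., 1980, Math. Ann., 248, 153
\bibitem[Mansbach \& Keck(1969)]{MK} Mansbach P., Keck J., 1969, Phys. Rev., 181, 275
\bibitem[Manwadkar et al.(2021)]{MKTL} Manwadkar V., Kol B., Trani A. A., Leigh N. W. C., 2021, Mon. Not. R. Astron. Soc., 506, 692
\bibitem[Manwadkar et al.(2024)]{MTK} Manwadkar V., Trani A. A., Kol B., 2024, Celest. Mech. Dyn. Astron., 136, 4
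\bibitem[McGehee(1973)]{McG} McGehee R., 1973, J. Differential Equations, 14, 70
\bibitem[Monaghan(1976)]{Mon} Monaghan J. J., 1976, Mon. Not. R. Astron. Soc., 176, 63
\bibitem[Saari(1973)]{Saari} Saari D. G., 1973, Trans. Amer. Math. Soc., 181, 351
\bibitem[Sachin Venkatesh(2021)]{SV} Sachin Venkatesh T. S., 2021, Communications of BAO, 68, 121
\bibitem[Stone \& Leigh(2019)]{SL} Stone N. C., Leigh N. W. C., 2019, Nature, 576, 406
\bibitem[Szebehely(1967)]{Sze} Szebehely V., 1967, Theory of Orbits, Academic Press
\bibitem[Wigner(1937)]{Wig} Wigner E., 1937, J. Chem. Phys., 5, 720
\bibitem[Ziglin(1982)]{Zig} Ziglin S. L., 1982, Funct. Anal. Appl., 16, 181
\end{thebibliography}

\end{document}
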